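\documentclass[11pt]{amsart}
\usepackage{geometry,amsmath,amssymb,amsthm}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\newcommand{\CC}{\mathbb{C}}
\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\Aff}{\mathbb{A}}
\newcommand{\Ga}{\mathbb{G}_a}
\newcommand{\HH}{\mathbb{H}}
\newcommand{\DD}{\mathbb{D}}
\newcommand{\cD}{\mathcal{D}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\g}{\mathfrak{g}}
\newcommand{\h}{\mathfrak{h}}
\newcommand{\cc}{\mathfrak{c}}
\newcommand{\sT}{\mathsf{T}}
\newcommand{\gr}{\operatorname{gr}}
\newcommand{\ad}{\operatorname{ad}}
\newcommand{\dS}{/\!\!/}

\title{A deformed Harish-Chandra isomorphism in all types}
\author{Claude}
\date{Autonomous unpublished manuscript}

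\begin{document}
\begin{abstract}
We show that the spherical rational Cherednik algebra of any complex reflection group, and the spherical trigonometric Cherednik algebra of any root system, are quantum Hamiltonian reductions of a Weyl algebra by a commutative algebraic group, for all values of the parameters. We also obtain the spherical double affine Hecke algebra of any reduced irreducible root system by reducing an algebra of $q$-difference operators, when $q$ is not a root of unity. Finally, we prove that outside type $A$ the usual reduction of $D(\g)$ by the adjoint action reaches only finitely many parameters.
\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

Let $G$ be a complex reductive group, with Lie algebra $\g$, Cartan subalgebra $\h$ and Weyl group $W$. By work that Levasseur and Stafford completed in \cite{LS}, Harish-Chandra's radial part map identifies the quantum Hamiltonian reduction of $D(\g)$ with $D(\h)^W$. The latter is one member of a family, the spherical rational Cherednik algebras $eH_ke$. This family has a trigonometric version, and a $q$-difference version, the spherical double affine Hecke algebra (DAHA) $e\HH_{q,t}e$. One would like to obtain each family from a single algebra by Hamiltonian reduction, with $k$ or $t$ appearing as the value of the moment map.

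In type $A$ this has been done. The rational case is due to Etingof--Ginzburg \cite{EG} and Gan--Ginzburg \cite{GG}, and the trigonometric case to Finkelberg--Ginzburg \cite{FG}. For the DAHA, roots of unity were treated in \cite{VV} and formal parameters in \cite{J}. Balagovi\'c and Jordan \cite{BJ} proved the isomorphism for $GL_2$ when $q$ is not a root of unity, and Wen \cite{W} proved it for $GL_N$ with generic parameters. Cyclic quivers extend the rational case to the groups $G(\ell,1,N)$ \cite{O,Go}.

Much less is known for exceptional groups. Bellamy, Levasseur, Nevins and Stafford \cite{BLNS} attach to every polar representation a radial part map with values in a spherical Cherednik algebra. There the parameter is moved by twisting with characters of the group, and a group such as $E_8$ has none. We know of no earlier description of $eH_ke$ as a reduction of a Weyl algebra, with $k$ arbitrary, in types $E$, $F$ or $H$.

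\subsection{Main results}
We give such a description for all reflection groups at once. Suppose for simplicity that $W$ is a real reflection group with one class of reflections, and let $\Delta\in\CC[\h/W]$ be its discriminant. On the affine space $\h/W\times\CC^2$, with coordinates $a,b$ on the second factor, consider the commuting operators
$$ab-\Delta,\qquad a\partial_a-b\partial_b .$$
They form a quantum moment map for an action of $\Ga\times\CC^\times$ on the Weyl algebra. Theorem \ref{thm-main} gives, for every $k\in\CC$, an isomorphism
$$HC_k:\ D(\h/W\times\CC^2)\dS_{(0,\,k-\frac12)}\,(\Ga\times\CC^\times)\xrightarrow{\ \cong\ } eH_ke .$$
Thus every spherical Cherednik algebra of type $E_8$ is a reduction of the tenth Weyl algebra by a two-dimensional group. The theorem covers all complex reflection groups, unequal parameters and the trigonometric case. The moment map is flat, and the classical reductions are the Calogero--Moser spaces. Adding a stability condition produces every $\mathbb{Q}$-factorial terminalization of $T^*\h/W$ (Corollary \ref{cor-GIT}).

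Reduction by $\Ga$ alone amounts to passing to the singular hypersurface $Y=\{ab=\Delta\}$. We define a $q$-analog $\cD_q(Y)$ of its ring of differential operators. Theorem \ref{thm-q} identifies the torus reductions of $\cD_q(Y)$ with the spherical DAHAs, for every reduced irreducible root system. It holds when $q$ is not a root of unity, for every $t$ at which the idempotent $e$ is defined.

Theorem \ref{thm-nogo} explains why we do not use the adjoint action. In types $D$, $E$ and $F$, a homomorphism $D(\g)^G\to eH_ke$ with the usual values on invariant functions and on the Laplacian exists only if each $k_\alpha$ is $0$ or $1$. In types $B$, $C$ and $G$ it exists for only finitely many $k$.

\begin{remark}
The construction has limits. It singles out one of the two commutative subalgebras of the spherical algebra, so the Fourier transform is not visible in it. The algebra $\cD_q(Y)$ is not the algebra $\cD_q(G)$ used in \cite{BJ}, and we have no interpretation of it in terms of factorization homology \cite{BZBJ}. Theorem \ref{thm-nogo} is proved for $D(\g)$; we do not prove its analog for $\cD_q(G)$.
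\end{remark}

\subsection{Relation to earlier constructions}
The proofs rest on the known principle that a spherical algebra is determined in codimension one. For Cherednik algebras we use it in the form developed in \cite{BE,BLNS}; see also \cite{BEG}, where integral parameters are related to differential operators on singular varieties of quasi-invariants. For Hecke algebras it is the residue construction of \cite{GKV}. The idea of testing a difference operator in two gauges appears in the work of Rains \cite{R}, and in Teleman's construction of Coulomb branches from two charts \cite{T}. Section \ref{sec-q} adapts these ideas. In rank one, Theorem \ref{thm-main} reduces to the cyclic quiver case of \cite{Hol}.

A non-reductive group was used by Hurtubise and Markman \cite{HM} to present classical elliptic Calogero--Moser systems as Hitchin systems. Deformation parameters are also known to arise from torus reductions of larger symplectic singularities: see the flavor deformations of \cite{BFN}, and the Hamiltonian Cox spaces of Bellamy--Craw--Schedler discussed in \cite{BG}. The variety $Y$ plays for $T^*\h/W$ the role that the base affine space plays in \cite{BG} for the nilpotent cone.

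\subsection{Outline}
Section \ref{sec-cherednik} recalls Cherednik algebras and the DAHA. Section \ref{sec-reduction} defines the Hamiltonian reductions, and Section \ref{sec-results} states the results. The three theorems are proved in Sections \ref{sec-main}, \ref{sec-q} and \ref{sec-nogo}, which can be read independently.

\section{Cherednik algebras and their spherical subalgebras}\label{sec-cherednik}

\subsection{Reflection groups and discriminants}
We treat two cases together. In the \emph{rational case}, $X=\h$ is a vector space and $W\subset GL(\h)$ is a finite complex reflection group. In the \emph{trigonometric case}, $X=T$ is a maximal torus of a simply connected simple group and $W$ is the Weyl group. In both cases $\cc=X/W$ is an affine space, of dimension $r=\dim X$.

A \emph{mirror} is an irreducible hypersurface $Z\subset X$ whose pointwise stabilizer $W_Z$ is non-trivial. This group is cyclic. Let $\Delta_1,\dots,\Delta_m\in\CC[\cc]$ be irreducible equations for the distinct images of the mirrors, and put $\ell_i=|W_Z|$ for $Z$ lying over $\{\Delta_i=0\}$. Write $\Delta=\prod_i\Delta_i$, and let $\cc^\circ$ and $X^\circ$ be the loci $\Delta\ne0$. The map $X^\circ\to\cc^\circ$ is \'etale, so $D(X^\circ)^W=D(\cc^\circ)$. Differential operators are always filtered by order.

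\subsection{The spherical Cherednik algebra $eH_ke$}
Fix $k=(k_{ij})$, with $k_{ij}\in\CC$ for $1\le i\le m$, $0\le j<\ell_i$, and $k_{i0}=0$. For a mirror $Z$ over $\{\Delta_i=0\}$, choose an equation $z_Z$. Let $\varepsilon_{Z,j}\in\CC W_Z$ be the idempotent of the $j$-th power of the character by which $W_Z$ acts on $(z_Z)/(z_Z)^2$, and set $k_Z=\ell_i\sum_jk_{ij}\varepsilon_{Z,j}$. The Dunkl operator of a vector field $\xi$ on $X$ is
$$\nabla_\xi=\xi+\sum_Z\frac{\xi(z_Z)}{z_Z}\,k_Z .$$
Multiplying $z_Z$ by a unit changes $\nabla_\xi$ by an element of $\CC[X]\rtimes W$.

\begin{definition}[\cite{EG,DO,E}]
The Cherednik algebra $H_k\subset D(X^\circ)\rtimes W$ is generated by $\CC[X]$, $W$ and the $\nabla_\xi$. Its spherical subalgebra is $eH_ke$, where $e=|W|^{-1}\sum_w w$. We regard $eH_ke$ as a subalgebra of $D(\cc^\circ)$.
\end{definition}

For a Weyl group in the rational case, $k_Z=k_\alpha(1-s_\alpha)$, where $k_\alpha=k_{i1}$ is the usual multiplicity. In the trigonometric case of type $C_r$, $r\ge1$, the definition allows one more parameter than the standard one.

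Replacing $D(X^\circ)$ by $\CC[T^*X^\circ]$, and the first term of $\nabla_\xi$ by its symbol, gives the classical algebra $H^{cl}_k$. The spectrum of $eH^{cl}_ke\subset\CC[T^*\cc^\circ]$ is the \emph{Calogero--Moser space}.

\subsection{The spherical double affine Hecke algebra $e\HH_{q,t}e$}\label{sub-DAHA}
Let $T$ be as in the trigonometric case. Its cocharacter lattice is the coroot lattice $Q^\vee$. In all statements about the DAHA, $m$ is the number of root lengths, $R=R_1\sqcup\dots\sqcup R_m$ is the partition of the roots by length, and $q^{1/2}\in\CC^\times$ is not a root of unity. We write $t=(t_1,\dots,t_m)$, and $t_\alpha=t_i$ for $\alpha\in R_i$.

The affine Weyl group $W\ltimes Q^\vee$ acts on $\CC(T)$, with $\nu\in Q^\vee$ acting by $(\tau_\nu f)(x)=f(q^\nu x)$, where $q^\nu=\nu(q)$. Let
$$\DD=(\CC(T)\rtimes Q^\vee)^W$$
be the algebra of invariant difference operators. It acts faithfully on $\CC(T)^W$, because the $\tau_\nu$ restrict to distinct embeddings of this field.

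For an affine root $\beta=\alpha+n$, with $\alpha\in R$ and $n\in\ZZ$, put
$$e^\beta=q^ne^\alpha,\qquad t_\beta=t_\alpha,\qquad c_\beta=\frac{1-t_\beta e^\beta}{1-e^\beta}.$$
The root $\beta$ is positive if $n>0$, or if $n=0$ and $\alpha>0$. Its reflection fixes the hypersurface $\{e^\beta=1\}$ pointwise. Let $\beta_0,\dots,\beta_r$ be the simple affine roots and $s_0,\dots,s_r$ their reflections.

\begin{definition}[\cite{C,M}]
The DAHA $\HH_{q,t}$ is the algebra of operators on $\CC(T)$ generated by $\CC[T]$ and by $\sT_j=t_{\beta_j}+c_{\beta_j}(s_j-1)$, $0\le j\le r$.
\end{definition}

This is the DAHA attached to the weight and coroot lattices, in its faithful polynomial representation. The $\sT_j$ preserve $\CC[T]$ and satisfy the braid relations, so $\sT_w$ is defined for each $w\in W\ltimes Q^\vee$. We use the identity \cite[\S5.5]{M}
\begin{equation}\label{symmetrizer}
\tilde e:=\sum_{w\in W}\sT_w=\sum_{w\in W}w\circ\prod_{\alpha<0}c_\alpha .
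\end{equation}
The scalar $\tilde e(1)$ is the Poincar\'e polynomial $W(t)$. It is divisible by the Poincar\'e polynomial of each parabolic subgroup. When $W(t)\neq0$ we put $e=\tilde e/W(t)$, and regard $e\HH_{q,t}e$ as a subalgebra of $\DD$. In rank one our $t$ corresponds to the $t^2$ of \cite{BJ}, and $W(t)\ne0$ is the condition imposed there.

\section{The algebras $D(V)$ and $\cD_q(Y)$ and their Hamiltonian reductions}\label{sec-reduction}

\subsection{The Weyl algebra $D(V)$ and its reduction}
Let $V=\cc\times\CC^{\ell_1}\times\dots\times\CC^{\ell_m}$, with coordinates $a_{ij}$, $0\le j<\ell_i$, on the factor $\CC^{\ell_i}$. Put
$$F_i=a_{i0}a_{i1}\cdots a_{i,\ell_i-1}-\Delta_i,\qquad \theta_{ij}=a_{ij}\,\partial/\partial a_{ij},$$
and let $Y\subset V$ be the common zero locus of the $F_i$. Let $S$ be the torus of those rescalings of the $a_{ij}$ which fix every $F_i$. The derivations $\ad F_i$ of $D(V)$ commute and are locally nilpotent, so they integrate to an action of $\Ga^m$. Thus the commutative group
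$$K=\Ga^m\times S$$
acts on $D(V)$. Its quantum moment map has components $F_i$ and $\theta_{ij}-\theta_{i0}$. Their symbols are the components of a moment map $\mu$ for the corresponding action on $T^*V$.

\begin{definition}
Let $\lambda=(\lambda_{ij})$ be complex numbers with $\lambda_{i0}=0$. The quantum Hamiltonian reduction at $\lambda$ is the algebra
$$D(V)\dS_\lambda K=\Big(D(V)\Big/\Big(\sum_iD(V)F_i+\sum_{i,j}D(V)(\theta_{ij}-\theta_{i0}-\lambda_{ij})\Big)\Big)^K .$$
We write $\mu^{-1}(\lambda)\subset T^*V$ for the subscheme given by the same equations.
\end{definition}

\subsection{The algebra $\cD_q(Y)$ and its reduction}
In the setting of Section \ref{sub-DAHA}, the variety to be deformed is
$$Y=\Big\{a_ib_i=\prod_{\alpha\in R_i}(1-e^\alpha),\ \ 1\le i\le m\Big\}\subset T/W\times\CC^{2m}.$$
A differential operator on $Y$ is an operator with rational coefficients which preserves $\CC[Y]$. We imitate this description.

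Let $a_i^{\pm1}$ and $\kappa_i^{\pm1}$ act on $\CC(T)^W[a_1^{\pm1},\dots,a_m^{\pm1}]$, by multiplication and by $\kappa_i(fa^n)=q^{n_i}fa^n$. Put
$$b_i=a_i^{-1}\prod_{\alpha\in R_i}(1-q^{1/2}\kappa_i^{-1}e^\alpha),$$
and let $\cO_q(Y)$ be the smallest subspace which contains $1$ and is stable under $\CC[T]^W$ and all $a_i,b_i$. Explicitly,
$$\cO_q(Y)=\bigoplus_{n\in\ZZ^m}\Gamma_{\min(n,0)}\,\CC[T]^W a^n,\qquad 
\Gamma_n=\prod_{i=1}^m\prod_{\alpha\in R_i}(q^{1/2}e^\alpha;q)_{-n_i}.$$
Here the minimum is taken in each coordinate. For $N\ge0$ we use the notation $(x;q)_N=\prod_{j=0}^{N-1}(1-q^jx)$ and $(x;q)_{-N}=1/(q^{-N}x;q)_N$.

\begin{definition}
The algebra $\cD_q(Y)$ consists of the elements of $\DD\otimes\CC\langle a_i^{\pm1},\kappa_i^{\pm1}\rangle$ which preserve $\cO_q(Y)$. The torus $S=(\CC^\times)^m$ acts on it by rescaling the $a_i$, with multiplicative quantum moment map $(\kappa_i)$. For $t\in(\CC^\times)^m$ we set
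$$\cD_q(Y)\dS_t\, S=\Big(\cD_q(Y)\Big/\sum_i\cD_q(Y)(q^{1/2}\kappa_i-t_i)\Big)^S .$$
\end{definition}

\section{The Harish-Chandra isomorphisms}\label{sec-results}

\begin{theorem}\label{thm-main}
Let $(X,W)$ be rational or trigonometric, and let $k$ be arbitrary.
\begin{enumerate}
\item For $\lambda_{ij}=k_{ij}+j/\ell_i-1$, $0<j<\ell_i$, there is an isomorphism of filtered algebras
$$HC_k:\ D(V)\dS_\lambda K\xrightarrow{\ \cong\ }eH_ke$$
which is the identity on $\CC[\cc]$.
\item The moment map $\mu$ is flat, and $\CC[\mu^{-1}(k)]^K\cong eH^{cl}_ke$ as Poisson algebras. In particular, $\CC[\mu^{-1}(0)]^K\cong\CC[T^*X]^W$.
\end{enumerate}
\end{theorem}

The first corollary extends the description of the Hilbert scheme of the plane as a Hamiltonian reduction. Terminalizations are understood to be projective and crepant, so they include the projective symplectic resolutions.

\begin{corollary}\label{cor-GIT}
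For any complex reflection group $W$, every $\mathbb{Q}$-factorial terminalization of $T^*\h/W$ is isomorphic to $\operatorname{Proj}\bigoplus_{n\ge0}\CC[\mu^{-1}(0)]^{K,\chi^n}$ for some character $\chi$ of $K$.
\end{corollary}

The reduction depends on $W$ only through the $\Delta_i$ and $\ell_i$. This relates the algebras of different groups.

\begin{corollary}\label{cor-shephard}
Let $W,W'$ be complex reflection groups whose orbit spaces are identified so that $\Delta_i=\Delta_i'$ for all $i$. Suppose that $\ell_i'\le\ell_i$, and that $\lambda'_{ij}=\lambda_{ij}$ for $j<\ell_i'$. Then $eH_k(W)e$ is a subalgebra of $eH_{k'}(W')e$.
\end{corollary}

By \cite{OS} this applies, for example, to the pairs $(G_4,S_3)$, $(G_{25},S_4)$ and $(G_{32},S_5)$.

\begin{theorem}\label{thm-q}
Let $R$ be a reduced irreducible root system. Assume that $q$ is not a root of unity and that $W(t)\ne0$. Then there is an isomorphism of algebras
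$$HC_{q,t}:\ \cD_q(Y)\dS_t\,S\xrightarrow{\ \cong\ }e\HH_{q,t}e$$
which is the identity on $\CC[T]^W$.
\end{theorem}

For the last result, note that the reduction of $D(\g)$ along any ideal of $U\g$ receives a homomorphism from $D(\g)^G$. So does the reduction of $D(\g)\otimes B$, for any algebra $B$ with a quantum moment map.

\begin{theorem}\label{thm-nogo}
Let $\g$ be simple and not of type $A$, let $G$ be its adjoint group, and let $H_k$ be the rational Cherednik algebra of its Weyl group. Suppose that an algebra homomorphism $\varphi:D(\g)^G\to eH_ke$ extends Chevalley restriction and sends the Laplacian of $\g$ to $e\sum_s\nabla_{\xi_s}^2e$, where $(\xi_s)$ is an orthonormal basis of $\h$. Then $k$ lies in a finite set depending only on $\g$. In types $D_r$ $(r\geq4)$, $E_6$, $E_7$, $E_8$ and $F_4$, we have $k_\alpha\in\{0,1\}$ for every root $\alpha$.
\end{theorem}

\section{Proof of Theorem \ref{thm-main}}\label{sec-main}

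We embed the reduction in $D(\cc)$, show that its image contains $eH_ke$, and then compare symbols.

\subsection{The algebra of rank one}
Fix $\ell$ and $\lambda=(\lambda_0,\dots,\lambda_{\ell-1})$ with $\lambda_0=0$. Let $p$ be a coordinate on $\Aff^1$, and $\varpi$ the symbol of $\partial_p$. Let $U_\lambda\subset D(\Aff^1)$ be the subalgebra generated by
$$p,\qquad\theta=p\partial_p,\qquad d=p^{-1}\prod_{j=0}^{\ell-1}(\theta+\lambda_j).$$
For $n=a+\ell b$ with $0\le a<\ell$, put $E_n=\theta^ad^b$ and $\bar n=n-b=n-\lfloor n/\ell\rfloor$.

\begin{lemma}\label{lem-rankone}
The reduction of $D(\CC^\ell)$ at $\lambda$ by the torus fixing $a_0\cdots a_{\ell-1}$ is isomorphic to $U_\lambda$, with $a_0\cdots a_{\ell-1}\mapsto p$. The $E_n$, $n\geq 0$, form a basis of $U_\lambda$ as a right $\CC[p]$-module, and $E_n$ has symbol $p^{\bar n}\varpi^n$.
\end{lemma}
\begin{proof}
The invariants in $D(\CC^\ell)$ are free over $\CC[\theta_0,\dots,\theta_{\ell-1}]$ on the powers of $\prod a_j$ and of $\prod\partial_{a_j}$. The reduction is therefore free over $\CC[\theta_0]$ on the same elements. It acts on expressions $f(a_0\cdots a_{\ell-1})\prod a_j^{\lambda_j}$, and $\prod a_j$, $\theta_0$, $\prod\partial_{a_j}$ act on $f$ as $p$, $\theta$, $d$. This identifies it with
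$$U_\lambda=\bigoplus_{b\ge0}\CC[\theta]p^b\oplus\bigoplus_{b>0}\CC[\theta]d^b .$$
The summands are distinct eigenspaces of $\ad\theta$. Hence $\gr U_\lambda$ is spanned by the monomials $p^c\varpi^n$ with $c\ge\bar n$, which gives the remaining claims.
\end{proof}

\subsection{The spherical algebra near a mirror}\label{sub-local}
From now on $\lambda$ and $k$ are related as in Theorem \ref{thm-main}(1), and $\lambda_i=(\lambda_{ij})_j$. Given $i$, choose a mirror $Z$ over $\{\Delta_i=0\}$, and a general point $x\in Z$. Its stabilizer is $W_Z$, and it lies on no other mirror. Put $\ell=\ell_i$. There are formal coordinates $z,z_2,\dots,z_r$ at $x$ such that $W_Z$ rescales $z$ and fixes the others, and such that $\Delta_i=z^\ell$. The completed local ring of $\cc$ at the image of $x$ is
$$\hat\cO=\CC[[u,z_2,\dots,z_r]],\qquad u=\Delta_i .$$
We write $\partial^I$ for a monomial in $\partial_{z_2},\dots,\partial_{z_r}$. The following lemma is known \cite{EG,BE,BLNS}; we prove it in the form we need.

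\begin{lemma}\label{lem-spherical}
\begin{enumerate}
\item $\gr(eH_ke)$ contains $\CC[T^*X]^W$.
\item In the coordinates above, each element of $eH_ke$ is a finite sum of operators $f\,\partial^IE(u,\partial_u)$, with $f\in\hat\cO$ and $E\in U_{\lambda_i}$.
\end{enumerate}
\end{lemma}
\begin{proof}
(1) The symbol of $\nabla_\xi$ is $\xi$. So a homogeneous $\sigma\in\CC[T^*X]^W$ is the symbol of some $h\in H_k$, and hence also of $ehe$.

(2) Let $N=\CC[[z,z_2,\dots,z_r]][z^{-1}]$. Let $\hat H$ be the algebra of operators on $N$ generated by power series, by $W_Z$, by the $\partial^I$ and by $\nabla=\partial_z+z^{-1}k_Z$. The algebra $H_k$ acts on the sum of the localized completions at the points of $Wx$, which is $\operatorname{Ind}_{W_Z}^WN$. It acts by matrices with entries in $\hat H$, because the terms of a Dunkl operator coming from mirrors other than $Z$ are regular at $x$. The $W$-invariants in the induced module are $N^{W_Z}$, and $eH_ke$ acts on them through $\varepsilon_{Z,0}\hat H\varepsilon_{Z,0}$.

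For a power series $f$, the commutator $[\nabla,f]$ is a combination of elements of $W_Z$ with power series coefficients. Hence $\hat H$ is spanned by the operators $f\partial^I\nabla^nw$. It follows that $\varepsilon_{Z,0}\hat H\varepsilon_{Z,0}$ acts by sums of operators
$$f\,\partial^I(z^a\nabla^a)(\nabla^{\ell})^b,\qquad f\in\hat\cO,\quad 0\le a<\ell .$$
We have $\nabla z^n=(n+\ell k_{ij})z^{n-1}$ for $n\equiv j \pmod \ell$. So on invariants $z^a\nabla^a$ is a polynomial in $u\partial_u$, and
$$\nabla^\ell u^s=\ell^\ell\, s\prod_{j=1}^{\ell-1}\Big(s-1+\frac j\ell+k_{ij}\Big)u^{s-1}.$$
Thus $\nabla^\ell$ acts as $\ell^\ell d(u,\partial_u)$.
\end{proof}

\subsection{The radial part map}
Put $U=\bigotimes_iU_{\lambda_i}\subset D(\Aff^m)$, with coordinates $p_i$ on $\Aff^m$. We use $E_n$, $\bar n$ and $\Delta^{\bar n}=\prod_i\Delta_i^{\bar n_i}$ for multi-indices $n$. Taking $S$-invariants is exact. So Lemma \ref{lem-rankone} identifies $D(V)\dS_\lambda K$ with the $\Ga^m$-invariants in
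$$M=(D(\cc)\otimes U)\Big/\sum_i(D(\cc)\otimes U)F_i,\qquad F_i=p_i-\Delta_i .$$
These are the elements killed by left multiplication by all the $F_i$. Define $M'$ in the same way, with $D(\Aff^m)$ in place of $U$.

As left $D(\cc)$-modules, $M$ is free on the $E_n$, and $M'$ is free on the $\partial_p^n$. The natural map $M\to M'$ sends $E_n$ to $\Delta^{\bar n}\partial_p^n$ plus a $\CC[\cc]$-linear combination of the $\partial_p^{n'}$ with $n'\le n$, $n'\ne n$. It is therefore injective, and it becomes bijective when $\Delta$ is inverted. Moreover,
\begin{equation}\label{grM}
\gr M=\bigoplus_n\CC[T^*\cc]\,\Delta^{\bar n}\varpi^n\ \subset\ \gr M'=\CC[T^*\cc][\varpi_1,\dots,\varpi_m].
\end{equation}

Now take the $F_i$ as coordinates in place of the $p_i$. This gives a homomorphism $\iota:D(\cc)\to D(\cc\times\Aff^m)$ which is the identity on functions, and is given on vector fields by
$$\iota(\xi)=\xi+\sum_i\xi(\Delta_i)\,\partial_{p_i}.$$
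Its image commutes with all $F_i$ and $\partial_{p_i}$, and $M'=\bigoplus_n\partial_p^n\,\iota(D(\cc))$. Hence the elements of $M'$ killed by the $F_i$ are exactly the classes $[\iota(Q)]$, $Q\in D(\cc)$. We obtain an isomorphism of filtered algebras
$$HC_k:\ D(V)\dS_\lambda K\xrightarrow{\ \cong\ }\mathcal B:=\{Q\in D(\cc)\ :\ [\iota(Q)]\in M\}.$$

\begin{lemma}\label{lem-upper}
$\gr\mathcal B\subset\CC[T^*X]^W$, as subspaces of $\CC[T^*\cc^\circ]$.
\end{lemma}
\begin{proof}
Let $Q\in\mathcal B$ have symbol $\sigma(y,\pi)$, where $y\in\cc$ and $\pi\in T_y^*\cc$. The symbol of $[\iota(Q)]$ is $\sigma(y,\pi+\sum_i\varpi_i\,d\Delta_i)$. By \eqref{grM}, its coefficient of $\varpi^n$ is divisible by $\Delta^{\bar n}$.

Fix $i$, and use the coordinates of Section \ref{sub-local}. Write $\sigma=\sum_n\sigma_n\eta^n$, where $\eta$ is the symbol of $\partial_u$ and the $\sigma_n$ do not involve $\eta$. Setting $\eta=0$, and $\varpi_{i'}=0$ for $i'\ne i$, we find that $u^{\bar n}$ divides $\sigma_n$. On $T^*X$ we have $u=z^\ell$ and $\eta=\zeta/(\ell z^{\ell-1})$, where $\zeta$ is the symbol of $\partial_z$. Since $\ell\bar n\ge(\ell-1)n$, the pull-back of $\sigma$ has no pole along $Z$. This pull-back is $W$-invariant and regular over $X^\circ$, and $i$ was arbitrary. So it is regular on $T^*X$.
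\end{proof}

\begin{lemma}\label{lem-lower}
$eH_ke\subset\mathcal B$.
\end{lemma}
\begin{proof}
Let $Q\in eH_ke$. By Lemma \ref{lem-spherical}(2), $Q$ has no pole along any of the divisors $\{\Delta_i=0\}$, so $Q\in D(\cc)$. The class $[\iota(Q)]$ lies in $M'\subset M[\Delta^{-1}]$, and $M$ is free over $\CC[\cc]$. It is enough to check that the coordinates of this class have no pole along any $\{\Delta_i=0\}$. That is, for each $i$ we must show that $[\iota(Q)]\in\hat\cO\otimes_{\CC[\cc]}M$.

For $i'\ne i$, the function $\Delta_{i'}$ is a unit in $\hat\cO$. By the triangularity noted above, $\hat\cO\otimes M$ is the image in $\hat\cO\otimes M'$ of the algebra
$$\mathcal R=\big(\hat\cO\otimes_{\CC[\cc]}D(\cc)\big)\otimes U_{\lambda_i}\otimes D(\Aff^{m-1}),$$
where $\Aff^{m-1}$ has coordinates $p_{i'}$, $i'\neq i$. Since $\partial_{z_2},\dots,\partial_{z_r}$ kill $\Delta_i=u$, we have $\iota(f\partial^I)\in\mathcal R$. By Lemma \ref{lem-spherical}(2), it remains to consider $E(u,\partial_u)$ for $E\in U_{\lambda_i}$.

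Write $p=p_i$ and $E(u,\partial_u)=\sum_n\partial_u^nf_n(u)$. We have $\iota(\partial_u)=\partial'+\partial_p$, where
$$\partial'=\partial_u+\sum_{i'\ne i}\partial_u(\Delta_{i'})\,\partial_{p_{i'}}\in\mathcal R$$
commutes with $p$ and $\partial_p$. Modulo the left ideal generated by $p-u$,
\begin{equation}\label{taylor}
\iota(E(u,\partial_u))\equiv\sum_n(\partial'+\partial_p)^nf_n(p)=\sum_{b\ge0}\frac{(\partial')^b}{b!}\,(-\ad p)^b\big(E(p,\partial_p)\big).
\end{equation}
The right hand side lies in $\mathcal R$, because $p\in U_{\lambda_i}$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm-main}]
(1) By Lemmas \ref{lem-spherical}, \ref{lem-upper} and \ref{lem-lower}, we have $eH_ke\subset\mathcal B$ and
$$\gr\mathcal B\subset\CC[T^*X]^W\subset\gr(eH_ke).$$
Induction on the order gives $\mathcal B=eH_ke$.

(2) Over a point of $T^*\cc$, a fiber of $\mu$ is a product of varieties of the form
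$$\{a_0\cdots a_{\ell-1}=c,\ \ \theta_j-\theta_0=\lambda_j\}\subset T^*\CC^\ell .$$
Such a variety has dimension $\ell$. This is clear if $c\neq0$. On the stratum where exactly $s\ge1$ of the $a_j$ vanish, their $s$ momenta are free, and the other momenta are determined by the $\ell-s$ non-zero coordinates. So $\mu$, together with the projection to $T^*\cc$, is an equidimensional map of smooth varieties. It follows that $\mu$ is flat, and that each $\mu^{-1}(\lambda)$ is flat over $\cc$.

For the isomorphism, repeat the proof of (1) with functions on cotangent bundles in place of differential operators, and with $\lambda=k$. There are three changes.
\begin{itemize}
\item In Lemma \ref{lem-spherical}, replace $N$ by the ring of polynomials in the momenta over $N$. The operator $z\nabla$ acts on the image of $\varepsilon_{Z,j}$ as multiplication by $\ell(u\eta+k_{ij})$. So $\nabla^\ell=\ell^\ell u^{-1}\prod_j(u\eta+k_{ij})$ on invariants, and there is no shift of parameters.
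\item The group $\Ga^m$ acts on $M'=\CC[T^*\cc][\varpi]$ by translations of the momenta. Its invariants are the functions $\iota(\sigma)=\sigma(y,\pi+\sum\varpi_id\Delta_i)$.
\item In \eqref{taylor}, $-\ad p$ becomes $\partial/\partial\varpi$. This preserves $U_{\lambda_i}$, since it sends $\theta$ to $p$ and $d$ to a polynomial in $\theta$.
\end{itemize}
The resulting isomorphism is Poisson because $\iota$ is.
\end{proof}

\subsection{The corollaries}
\begin{proof}[Proof of Corollary \ref{cor-GIT}]
Let $\cc'\subset\cc$ be the image of the set of points whose stabilizer is trivial or equal to some $W_Z$. Its complement has codimension at least two. Since $\mu^{-1}(0)$ is flat over $\cc$, its ring of functions can be computed over $\cc'$.

Over $\cc'$ the variety $Y$ is smooth, and the locus $\{F_i=0\}\subset T^*V$ is a $\Ga^m$-torsor over $T^*Y$. \'Etale locally near $\{\Delta_i=0\}$, the variety $Y$ is the product of $\CC^{\ell_i}$, of $\Aff^{r-1}$, and of a torsor for the remaining factors of $S$. The reduction is thus locally that of the cyclic quiver, times $T^*\Aff^{r-1}$. For that quiver, characters in an open chamber give the minimal resolution of the $A_{\ell_i-1}$ singularity, and degrees on the exceptional curves identify the chamber with the positive orthant \cite{Kr}. Fix such a chamber for each $i$. For $\chi$ in their product, the GIT reduction over $\cc'$ is the minimal resolution $\Omega$ of the part of $T^*\h/W$ lying over $\cc'$. It carries a line bundle $L_\chi$, and $\Gamma(\Omega,L_\chi^n)=\CC[\mu^{-1}(0)]^{K,\chi^n}$ for large $n$.

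Let $\widetilde X$ be a $\mathbb{Q}$-factorial terminalization, with an ample line bundle $L$. Its exceptional divisors correspond to the conjugacy classes of elements of age one, and dominate the images of their fixed spaces \cite{IR}. On $\h\oplus\h^*$ these elements are the reflections of $W$. Therefore $\widetilde X$ and $\Omega$ agree in codimension one, and over the generic points of the strata of codimension two. So $L$ defines a line bundle on $\Omega$ with positive degrees on the exceptional curves. The class group of $T^*\h/W$ is finite, so these degrees determine a line bundle on $\Omega$ up to torsion. A power of $L$ is thus some $L_\chi$ with $\chi$ in the chamber, and the two bundles have the same section ring.
\end{proof}

\begin{proof}[Proof of Corollary \ref{cor-shephard}]
The generator $d$ of $U_{\lambda_i}$ is the generator $d'$ of $U_{\lambda'_i}$ times a polynomial in $\theta$. Hence $U_{\lambda_i}\subset U_{\lambda'_i}$, and the same inclusion holds for the corresponding subalgebras $\mathcal B$ of $D(\cc)$.
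\end{proof}

\section{Proof of Theorem \ref{thm-q}}\label{sec-q}

Until the last step, we treat $t_i=q^{1/2}\kappa_i$ as variables. Let $\HH$ be the DAHA over $\CC[t^{\pm1}]$, and let $\mathcal A\subset\DD[t^{\pm1}]$ be the set of restrictions to $W$-invariants of the operators $\tilde eh$, $h\in\HH$. For $n\in\ZZ^m$, write $P|_n$ for the specialization of $P$ at $t_i=q^{1/2+n_i}$.

The factors of $\Gamma_n$ with $n_i>0$ are inverses of regular functions, and these functions are coprime to the remaining factors. So $\Gamma_{\min(n,0)}\CC[T]^W=\CC[T]^W\cap\Gamma_n\CC[T]^W$, and
\begin{equation}\label{invariants}
\cD_q(Y)^S=\{P\in\DD[t^{\pm1}]\ :\ P|_n\text{ preserves }\CC[T]^W\cap\Gamma_n\CC[T]^W\text{ for all }n\in\ZZ^m\}.
\end{equation}

\begin{lemma}\label{lem-gauge}
$\mathcal A\subset\cD_q(Y)^S$.
\end{lemma}
\begin{proof}
Fix $n$, and specialize $t$ accordingly. The operators $\tilde eh$ preserve $\CC[T]^W$, so it is enough to show that they preserve $\Gamma_n\CC[T]^W$. Put
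$$\phi=\Gamma_n\Big/\prod_{\alpha>0}(1-t_\alpha^{-1}e^\alpha).$$
The divisor of $\phi$ can be written as a difference of two infinite sums, in which almost all terms cancel:
$$\operatorname{div}\phi=\sum_{\alpha>0}\sum_{j\in\ZZ}\{e^\alpha=q^{j+1/2}\}-\sum_{\beta>0}\{e^\beta=t_\beta\}.$$
The first sum is invariant under the affine Weyl group. The second runs over the positive affine roots, and $s_j$ permutes those other than $\beta_j$. Hence, writing $\beta=\beta_j$,
$$\psi:=\frac{s_j(\phi)}{\phi}=(\text{a unit of }\CC[T])\cdot\frac{1-t_\beta^{-1}e^\beta}{1-t_\beta e^\beta}.$$
For $f\in\CC[T]$ we have
$$\phi^{-1}\sT_j(\phi f)=t_\beta f+c_\beta\big(\psi\,s_j(f)-f\big).$$
This function has at most a simple pole along $\{e^\beta=1\}$, and no other pole. That hypersurface is fixed pointwise by $s_j$. It shares no component with $\operatorname{div}\phi$, because $q^{1/2}$ is not a root of unity. So $\psi\, s_j(f)-f$ vanishes on it, and there is no pole. Thus the DAHA preserves $\phi\,\CC[T]$.

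By \eqref{symmetrizer}, $\tilde eh$ then preserves the $W$-invariant elements of $\phi\,\CC[T]$. These include $\Gamma_n\CC[T]^W$. Conversely, if $g$ is such an element, then $g/\Gamma_n$ is invariant and has poles only along the hypersurfaces $\{e^\alpha=t_\alpha\}$ with $\alpha>0$. A pole there would give one along $\{e^{-\alpha}=t_\alpha\}$, which is impossible since $t_\alpha^2\ne1$. So $g\in\Gamma_n\CC[T]^W$.
\end{proof}

Fix a $W$-invariant length on $Q^\vee$. For $\nu\in Q^\vee$, let $W_\nu$ be its stabilizer, and put
$$A_\nu=\prod_{\langle\alpha,\nu\rangle>0}(t_\alpha e^\alpha;q)_{\langle\alpha,\nu\rangle},\qquad B_\nu=\prod_{\langle\alpha,\nu\rangle>0}(e^\alpha;q)_{\langle\alpha,\nu\rangle}.$$

\begin{lemma}\label{lem-leading}
Let $\nu$ be antidominant and $g\in\CC[T]^{W_\nu}$. Then $\mathcal A$ contains an operator
$$P_{\nu,g}=W(t)\sum_{w\in W/W_\nu}w\big(gA_\nu/B_\nu\big)\,\tau_{w\nu}+\sum_{|\gamma|<|\nu|}f_\gamma\tau_\gamma .$$
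\end{lemma}
\begin{proof}
Let $u$ be the shortest element of $W\tau_\nu W$. Both $u$ and $u^{-1}$ send positive finite roots to positive affine roots. The condition on $u^{-1}$ gives $u=\tau_\nu v$ with $v\in W$, so that
$$u^{-1}(\alpha+n)=v^{-1}\alpha+n-\langle\alpha,\nu\rangle .$$
The condition on $u$ shows that $u^{-1}$ sends no positive affine root to a negative finite root. Thus the positive roots made negative by $u^{-1}$ are the $\alpha+n$ with $1\le n<\langle\alpha,\nu\rangle$. Expanding a reduced word gives
$$\sT_u=\frac{A_\nu}{B_\nu}\prod_{\langle\alpha,\nu\rangle>0}c_\alpha^{-1}\cdot u+\sum_{w<u}h_w\,w$$
for some functions $h_w$. The Bruhat order on double cosets is the dominance order, so each $w<u$ lies in some $W\tau_\gamma W$ with $|\gamma|<|\nu|$. By \eqref{symmetrizer}, the coefficient of $\tau_\nu$ in the restriction of $\tilde e\,g\sT_u$ is
$$\frac{gA_\nu}{B_\nu}\sum_{w\in W_\nu}w\Big(\prod_{\alpha<0,\ \langle\alpha,\nu\rangle=0}c_\alpha\Big)=W_\nu(t)\,\frac{gA_\nu}{B_\nu}.$$
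It remains to multiply by the polynomial $W(t)/W_\nu(t)$.
\end{proof}

\begin{lemma}\label{lem-poles}
Suppose that $P=\sum_{|\gamma|\le|\nu|}f_\gamma\tau_\gamma\in\DD$ preserves $\CC[T]^W$. Then $f_\nu B_\nu\in\CC[T]$.
\end{lemma}
\begin{proof}
If a difference operator $P'$ maps $\CC[T]^W$ to $\CC[T]$, then so does $P'\circ g-\tau_\gamma(g)P'$ for any $g\in\CC[T]^W$. This operation removes the term with $\tau_\gamma$, and multiplies the coefficient of $\tau_\nu$ by $\tau_\nu(g)-\tau_\gamma(g)$. Let $J_\gamma\subset\CC[T]$ be the ideal generated by these differences. Removing all other terms in turn, we get
$$f_\nu\prod_{\gamma\ne\nu,\ |\gamma|\le|\nu|}J_\gamma\subset\CC[T].$$

The ideal $J_\gamma$ vanishes at $x$ exactly when $w(q^\nu x)=q^\gamma x$ for some $w\in W$. This is impossible for $w=1$, and it can define a divisor only when $w$ is a reflection $s_\alpha$. In that case the equation reads
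$$\alpha^\vee\big(q^{\langle\alpha,\nu\rangle}e^\alpha(x)\big)=q^{\nu-\gamma}.$$
Since $q$ is not a root of unity and $\alpha^\vee$ is primitive in $Q^\vee$, it has solutions only if $\nu-\gamma=N\alpha^\vee$ with $N\in\ZZ$. Choose the sign of $\alpha$ so that $N>0$. Then $|\gamma|\le|\nu|$ gives $N\le\langle\alpha,\nu\rangle$, and the divisor is
$$\{q^je^\alpha=1\},\qquad j=\langle\alpha,\nu\rangle-N,\qquad 0\le j<\langle\alpha,\nu\rangle .$$
At a general point $x$ of any of its components, $q^\nu x$ has trivial stabilizer, because $e^\alpha(q^\nu x)=q^N\ne1$. So $T\to T/W$ is \'etale there, and $J_\gamma$ is locally generated by $1-q^je^\alpha$. Different $\gamma$ give different pairs $(\alpha,j)$. The poles of $f_\nu$ are therefore bounded by the divisor of $B_\nu$.
\end{proof}

\begin{lemma}\label{lem-zeros}
Let $P=\sum_{|\gamma|\le|\nu|}f_\gamma\tau_\gamma\in\cD_q(Y)^S$. Then $f_\nu=gA_\nu/B_\nu$ for some $g\in\CC[T]^{W_\nu}[t^{\pm1}]$.
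\end{lemma}
\begin{proof}
Put $f=f_\nu B_\nu$. If all $n_i\ge0$, then $P|_n$ preserves $\CC[T]^W$, and $f|_n$ is regular by Lemma \ref{lem-poles}. These values of $t$ are Zariski dense, so $f\in\CC[T][t^{\pm1}]$.

If all $n_i\le0$, then $\Gamma_n^{-1}P|_n\Gamma_n$ preserves $\CC[T]^W$. By the same lemma, $f|_n\cdot\tau_\nu(\Gamma_n)/\Gamma_n$ is regular. Combining the factors for $\alpha$ and $-\alpha$, we compute
$$\frac{\tau_\nu(\Gamma_n)}{\Gamma_n}
=\prod_{\alpha\in R}\frac{(qt_\alpha^{-1}e^\alpha;q)_{\langle\alpha,\nu\rangle}}{(q^{1/2}e^\alpha;q)_{\langle\alpha,\nu\rangle}}
=\prod_{\langle\alpha,\nu\rangle>0}(q^{-1/2}t_\alpha)^{\langle\alpha,\nu\rangle}\,\frac{(qt_\alpha^{-1}e^\alpha;q)_{\langle\alpha,\nu\rangle}}{(t_\alpha e^\alpha;q)_{\langle\alpha,\nu\rangle}},$$
where $t_i=q^{1/2+n_i}$. When all $n_i$ are sufficiently negative, the numerator and denominator on the right are coprime. So $A_\nu|_n$ divides $f|_n$ for these $n$. Thus $f$ vanishes on a Zariski dense subset of each hypersurface
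$$\{q^jt_\alpha e^\alpha=1\}\subset T\times(\CC^\times)^m,\qquad 0\le j<\langle\alpha,\nu\rangle .$$
These hypersurfaces are distinct, reduced and irreducible, so $A_\nu$ divides $f$. The quotient is $W_\nu$-invariant because $P$ is $W$-invariant.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm-q}]
Let $\Lambda=\CC[t^{\pm1},W(t)^{-1}]$. By Lemmas \ref{lem-gauge} and \ref{lem-leading}, the operators $P_{\nu,g}$ lie in $\cD_q(Y)^S$. Given an element of $\Lambda\otimes_{\CC[t^{\pm1}]}\cD_q(Y)^S$, choose an antidominant $\nu$ of maximal length in its support. By Lemma \ref{lem-zeros}, subtracting a $\Lambda$-linear combination of operators $P_{\nu,g}$ removes the orbit $W\nu$ from the support, and adds only shorter vectors. By induction,
$$\Lambda\otimes\cD_q(Y)^S=\Lambda\otimes\mathcal A=e(\Lambda\otimes\HH)e,$$
and this algebra is spanned over $\Lambda$ by the $P_{\nu,g}$, where $g$ runs over a basis of $\CC[T]^{W_\nu}$.

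Now fix a value of $t$ with $W(t)\ne0$. The $\kappa_i$ are central in $\cD_q(Y)^S$, so $\cD_q(Y)\dS_t\,S$ is the specialization of this algebra at $t$. Evaluating operators at $t$ gives a surjective homomorphism $HC_{q,t}$ from it to $e\HH_{q,t}e$. The images of the $P_{\nu,g}$ are linearly independent, as their leading terms show. So $HC_{q,t}$ is also injective.
\end{proof}

\section{Proof of Theorem \ref{thm-nogo}}\label{sec-nogo}

We attach a weight module to $\varphi$, and then apply the classification of such modules. Let $U_0=(U\g)^\h/(U\g)^\h\h$. For each positive root $\alpha$, let $E_\alpha,F_\alpha$ be root vectors with $[E_\alpha,F_\alpha]=\alpha^\vee$.

\begin{lemma}\label{lem-character}
If $\varphi$ exists, there is a $W$-invariant homomorphism $\chi:U_0\to\CC$ with $\chi(E_\alpha F_\alpha)=k_\alpha(k_\alpha-1)$ for all $\alpha$.
\end{lemma}
\begin{proof}
The regular semisimple locus of $\g$ is $(G/T\times\h^\circ)/W$, where $T\subset G$ is the maximal torus, and $D(G/T)^G=U_0$. Hence the Ore localization of $D(\g)^G$ at the discriminant is $(D(\h^\circ)\otimes U_0)^W$. In this algebra the Laplacian equals
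$$\delta^{-1}\Big(\sum_s\partial_{\xi_s}^2\Big)\delta-\sum_{\alpha>0}\frac{(\alpha,\alpha)}{\alpha^2}E_\alpha F_\alpha,\qquad\delta=\prod_{\alpha>0}\alpha ;$$
see \cite[\S6]{EG}. The map $\varphi$ extends to the localization, with values in $D(\cc^\circ)$.

The subalgebra $(\CC[\h^\circ]\otimes U_0)^W$ commutes with $\CC[\cc^\circ]$, so $\varphi$ maps it to $\CC[\cc^\circ]$. By Galois descent, this restriction comes from a $W$-equivariant homomorphism $\chi:U_0\to\CC[\h^\circ]$. For a vector field $\xi$ on $\cc^\circ$, the operator $\varphi(\xi)-\xi$ also commutes with functions. Thus $\varphi(\xi)=\xi+\omega(\xi)$ for a one-form $\omega$. Applying $\varphi$ to commutators with $\xi$ shows that the values of $\chi$ are killed by all vector fields, and so are constant.

Consequently, for some functions $g_s$, the image of the Laplacian is
$$\sum_s(\partial_{\xi_s}+g_s)^2-\sum_{\alpha>0}\frac{(\alpha,\alpha)}{\alpha^2}\chi(E_\alpha F_\alpha).$$
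On invariants, $\sum_s\nabla_{\xi_s}^2$ is the Calogero--Moser operator
$$\sum_s\Big(\partial_{\xi_s}+\sum_{\alpha>0}k_\alpha\frac{\alpha(\xi_s)}{\alpha}\Big)^2-\sum_{\alpha>0}\frac{(\alpha,\alpha)}{\alpha^2}k_\alpha(k_\alpha-1).$$
The terms of order one show that the two sums of squares agree. The functions $\alpha^{-2}$, $\alpha>0$, are linearly independent, and the lemma follows.
\end{proof}

We use three results on a simple weight module $L$ over a simple Lie algebra, with finite-dimensional weight spaces. Call $L$ \emph{torsion-free} if every root vector acts injectively.
\begin{itemize}
\item[(a)] Torsion-free modules exist only in types $A$ and $C$ \cite{F}.
\item[(b)] In type $C_r$, $r\ge2$, a torsion-free module with a one-dimensional weight space is the even part of an oscillator module $x^c\,\CC[x_1^{\pm1},\dots,x_r^{\pm1}]$, $c\in\CC^r$ \cite{BL}. In particular, only finitely many such modules have $0$ as a weight.
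\item[(c)] Outside type $A$, the only non-trivial finite-dimensional $L$ with $L[0]\ne0$ and all weight multiplicities one are the vector representation of $B_r$ and the $7$-dimensional representation of $G_2$ \cite[\S4.6]{How}.
\end{itemize}

\begin{proof}[Proof of Theorem \ref{thm-nogo}]
Let $\chi$ be as in Lemma \ref{lem-character}, and let $L$ be the simple quotient of $U\g\otimes_{(U\g)^\h}\CC_\chi$. It is the unique simple weight module with $L[0]\cong\CC_\chi$. Its weight spaces are finite-dimensional, because each weight space of $U\g$ is finitely generated over $(U\g)^\h$. Since $\chi$ is $W$-invariant, $L$ is isomorphic to each of its twists by the normalizer of $T$.

On a simple module, a root vector acts either injectively or locally nilpotently. For $L$, the alternative depends only on the $W$-orbit of the root. We claim that both cases cannot occur. Suppose that the root vectors for $W\alpha$ act injectively, and those for $W\beta$ locally nilpotently. The weights of $L$ then include the lattice spanned by $W\alpha$, which has finite index in the root lattice. So $\bigoplus_{n\in\ZZ}L[n\beta]$ is an infinite-dimensional integrable $\mathfrak{sl}_2$-module with even weights. Each of its infinitely many simple summands meets $L[0]$, which contradicts $\dim L[0]=1$.

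If all root vectors act injectively, then $\g$ is of type $C$ by (a), and (b) leaves finitely many possibilities for $L$. Otherwise $L$ is integrable, and hence finite-dimensional. Its weight multiplicities are then at most $\dim L[0]=1$, so (c) applies.

In each case there are finitely many possibilities for $\chi$, and hence for $k$. In types $D$, $E$ and $F$ the module $L$ must be trivial, so that $k_\alpha(k_\alpha-1)=0$ for all $\alpha$.
\end{proof}

\end{document}
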